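\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\C}{\mathbb{C}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mass}{mass}

\begin{document}

\title[Volume and Monge--Amp\`{e}re mass]{A short proof of the Monge--Amp\`{e}re formula for the volume of a graded linear series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hisamoto's theorem that the volume of a birational graded linear series is the total Monge--Amp\`{e}re mass of its equilibrium metric. An elementary count of Taylor coefficients along one fibre of a map to $\C^n$ takes the place of Fujita approximation and Okounkov bodies.
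\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a smooth complex projective variety of dimension $n\geq 1$, $L$ is a holomorphic line bundle on $X$, and $W=\bigoplus_{k\geq 0}W_k$ is a \emph{graded linear series}, that is, a graded subalgebra of $\bigoplus_{k\geq0}H^0(X,L^{\otimes k})$. We are concerned with the growth of the spaces $W_k$.

\begin{dfn}
The \emph{volume} of $W$ is
\[
\vol(W):=\limsup_{k\to\infty}\frac{n!\,\dim W_k}{k^n}.
\]
\end{dfn}

It is finite because $\dim H^0(X,L^{\otimes k})=O(k^n)$. For the complete series of a big line bundle, Boucksom \cite{Bou02} and Berman \cite{Ber09} expressed the volume as a Monge--Amp\`{e}re integral. Kaveh--Khovanskii \cite{KK12} and Lazarsfeld--Musta\c{t}\u{a} \cite{LM09} treated incomplete series by means of convex bodies, and Hisamoto \cite{His13} then found an analytic formula for them. It involves the following envelope of Siciak type. As usual we write a metric on $L$ as $e^{-\varphi}$, and read both the weight $\varphi$ and the sections as functions in local trivializations.

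\begin{dfn}
Given a smooth metric $e^{-\varphi}$ on $L$, put
\[
\varphi_k:=\sup\Big\{\frac1k\log\abs{\sigma}^2 \ \Big|\ \sigma\in W_k,\ \sup_X\abs{\sigma}^2e^{-k\varphi}\leq1\Big\}.
\]
The \emph{equilibrium metric} has the weight $P_W\varphi:=(\sup_{k\geq1}\varphi_k)^*$, where the star denotes upper semicontinuous regularization.
\end{dfn}

If $W_k\neq0$ for some $k\geq1$, then $P_W\varphi$ is plurisubharmonic (psh), and it is locally bounded off a proper algebraic subset $S$. The non-pluripolar measure $\MA(P_W\varphi)$ is the Bedford--Taylor product $(dd^cP_W\varphi)^n$ on $X\setminus S$, extended by zero. Our aim is a new proof of the following result.

\begin{thm}[\cite{His13}, Theorem 1.3]\label{main}
Suppose that $X\dashrightarrow\mathbb{P}W_k^*$ is birational onto its image for all sufficiently divisible $k$. Then every smooth metric $e^{-\varphi}$ on $L$ satisfies
\[
\vol(W)=\int_X\MA(P_W\varphi).
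\]
\end{thm}

The original proof has two substantial inputs. One is Fujita's approximation theorem \cite{Fuj94}, in the version for graded linear series obtained in \cite{KK12} and \cite{LM09} from Okounkov bodies and Khovanskii's theorem on lattice semigroups. After resolving the base ideals, it expresses the volume as a limit of intersection numbers; see also \cite{Jow10} and \cite{CJ19}. The other is the monotonicity theorem for non-pluripolar masses \cite{BEGZ10}. Finski's recent extension of the formula to series of arbitrary Kodaira--Iitaka dimension \cite{Fin26} draws on both of these theories as well.

The proof below cites neither of them, and it needs no resolution of singularities, Hilbert polynomials or Bergman kernels. Beyond first facts about algebraic varieties, it uses only the classical Bedford--Taylor theory recalled in Theorem \ref{BT}. We divide all sections by powers of one suitable section. They become regular functions on an affine variety $U$, and any $n$ of them define a map $U\to\C^n$. Let $\delta$ be the supremum of the normalized degrees of these maps. That the mass equals $\delta$ follows quickly from Stokes' theorem. That the volume equals $\delta$ is seen by expanding functions at the points of a general fibre of one such map. If the map has normalized degree $\theta$, then interpolation at these points bounds the volume below by $\theta$, and a B\'{e}zout-type bound for the order of vanishing there bounds it above by $\delta^n/\theta^{n-1}$. The two bounds meet as $\theta\to\delta$.

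We do not know of an earlier use of this two-sided estimate to compute the volume, but its ingredients have a history. Bounding a dimension by counting Taylor coefficients is Siegel's method \cite{Sie55}, which Demailly \cite{Dem85} combined with Monge--Amp\`{e}re masses on Stein manifolds. Nakamaye \cite{Nak03} gave a proof of Fujita's theorem for complete series using higher jets. Placing the points at a complete intersection is a familiar device in work on Nagata's conjecture and multi-point Seshadri constants. The number $\delta$ is a form of the asymptotic moving self-intersection number of \cite{DEL00} and \cite{Jow10}. Lemma \ref{Taylor} is due to Taylor \cite{Tay83} on $\C^n$; see \cite{HM18} for masses on affine varieties. The passage from $\varphi_k$ to $P_W\varphi$ by increasing convergence is taken from \cite{His13}.

Section 2 contains the analytic preliminaries. Section 3 constructs $U$ and computes the volume, and Section 4 computes the mass and completes the proof.

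\section{Monge--Amp\`{e}re mass}

Let $U$ be a complex manifold of dimension $n$. We normalize $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, so that
\[
\mu:=\big(dd^c\log(1+\abs{z}^2)\big)^n
\]
is a probability measure on $\C^n$. Products $dd^cv_1\wedge\dots\wedge dd^cv_q$ of locally bounded psh functions are defined inductively by the rule $dd^cv\wedge T:=dd^c(vT)$. We use the following classical facts.

\begin{thm}[Bedford--Taylor \cite{BT82}; see also \cite{Kli91}, Chapters 2--4]\label{BT}
These products are closed positive currents, symmetric in their factors, and $(dd^cv)^n$ does not charge pluripolar sets. If $(v_j)$ is a non-decreasing, locally uniformly bounded sequence of psh functions, then $v:=(\sup_jv_j)^*$ is psh and $(dd^cv_j)^n\to(dd^cv)^n$ weakly.
\end{thm}

In particular, $\MA(P_W\varphi)$ does not depend on the set $S$ used to define it. For a locally bounded psh function $v$ on $U$ we write
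\[
\mass(v):=\int_U(dd^cv)^n\in[0,\infty].
\]
Testing against cut-off functions shows that, for a sequence as in Theorem \ref{BT},
\begin{equation}\label{lsc}
\mass(v)\leq\liminf_{j\to\infty}\mass(v_j).
\end{equation}
We call a function $w$ an \emph{exhaustion} if all the sets $\{w\leq c\}$ are relatively compact in $U$. Against an exhaustion, masses are easy to compare.

\begin{lem}\label{Taylor}
Let $v$ and $w$ be locally bounded psh functions on $U$. If $w$ is an exhaustion and $v\leq w+C$ for a constant $C$, then $\mass(v)\leq\mass(w)$.
\end{lem}

\begin{proof}
Fix a compact set $K\subset U$ and $\varepsilon>0$. Choose $c$ so large that $w':=(1+\varepsilon)w-c$ is less than $v$ near $K$, and put $v':=\max(v,w')$. Then $v'=v$ near $K$. Since $w'-v\geq\varepsilon w-c-C$, we also have $v'=w'$ outside a compact set. Hence
\[
(dd^cv')^n-(dd^cw')^n=dd^c\Big((v'-w')\sum_{j=0}^{n-1}(dd^cv')^j\wedge(dd^cw')^{n-1-j}\Big)
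\]
is $dd^c$ of a compactly supported current, and its integral is zero. Therefore
\[
\int_K(dd^cv)^n\leq\mass(v')=\mass(w')=(1+\varepsilon)^n\mass(w).
\]
Let $\varepsilon\to0$ and let $K$ exhaust $U$.
\end{proof}

\section{The volume and the degree of maps to $\C^n$}

From now on $W$ is as in Theorem \ref{main}. We first turn its sections into functions.

\begin{lem}\label{chart}
There are an integer $p\geq1$, a section $t\in W_p$, and a non-empty Zariski open set $U\subset X$ on which $t$ has no zero, such that the spaces of regular functions on $U$
\[
A_k:=\{\sigma/t^k\mid\sigma\in W_{pk}\}\qquad(k\geq1)
\]
have the following properties.
\begin{itemize}
\item[$(1)$] $1\in A_1$ and $A_jA_k\subset A_{j+k}$. In particular $A_k\subset A_{k+1}$.
\item[$(2)$] $A_1$ contains the components of a closed embedding of $U$ in an affine space.
\item[$(3)$] $p^n\vol(W)=\limsup_{k\to\infty}n!\,\dim A_k/k^n$.
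\end{itemize}
\end{lem}

\begin{proof}
Choose $q$ such that a basis $\sigma_0,\dots,\sigma_r$ of $W_q$ maps $X$ birationally onto a projective variety $Y\subset\mathbb{P}^r$. This map restricts to an isomorphism $X^\circ\to Y^\circ$ of non-empty Zariski open sets, with $X^\circ$ disjoint from the base locus of $W_q$. Take a homogeneous polynomial $Q$ of degree $d\geq1$ that vanishes on $Y\setminus Y^\circ$ but not on all of $Y$, and set
\[
p:=qd,\qquad t:=Q(\sigma_0,\dots,\sigma_r),\qquad U:=X^\circ\cap\{t\neq0\}.
\]
Then $U\simeq Y\setminus\{Q=0\}$. By the Veronese embedding, the monomials of degree $d$ divided by $Q$ embed this variety as a closed subvariety of an affine space. This gives $(2)$, and $(1)$ is clear.

Assertion $(3)$ says that the upper limit defining $\vol(W)$ may be taken along multiples of $p$. In each residue class modulo $p$ that contains an integer $a$ with $W_a\neq0$, fix such an $a$ and a non-zero $s\in W_a$. For $k\equiv a \pmod p$, multiplication by $s^{p-1}$ injects $W_k$ into $W_{k+(p-1)a}$, whose index is a multiple of $p$. Only finitely many shifts $(p-1)a$ occur, so $(3)$ follows.
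\end{proof}

Recall that every morphism $F\colon U\to\C^n$ has a \emph{degree}: over a non-empty Zariski open subset of $\C^n$, each fibre consists of exactly $\deg F$ points, and $F$ is a local biholomorphism at each of them (\cite{Mum76}, Chapter 3). The degree is zero precisely when $F$ is not dominant.

\begin{dfn}
We set
\[
\delta:=\sup\Big\{\frac{\deg F}{k^n}\ \Big|\ k\geq1,\ F\in A_k^{\oplus n}\Big\}.
\]
\end{dfn}

A general linear projection of the embedding in Lemma \ref{chart} $(2)$ to $\C^n$ is dominant, so $\delta>0$. The next proposition is the heart of the proof.

\begin{prop}\label{algebraic}
We have $\displaystyle\lim_{k\to\infty}\frac{n!\,\dim A_k}{k^n}=\delta$.
\end{prop}

\begin{proof}
Take any $g=(g_1,\dots,g_n)\in A_\ell^{\oplus n}$ of degree $N>0$, and put $\theta:=N/\ell^n$. After subtracting constants from the $g_i$, we may assume that $g^{-1}(0)=\{x_1,\dots,x_N\}$ and that $g$ is a system of local coordinates at each $x_i$. We shall prove
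\begin{equation}\label{squeeze}
\theta\leq\liminf_{k\to\infty}\frac{n!\,\dim A_k}{k^n}\leq\limsup_{k\to\infty}\frac{n!\,\dim A_k}{k^n}\leq\frac{\delta^n}{\theta^{n-1}}.
\end{equation}
The proposition follows, since $\theta$ can be taken arbitrarily close to $\delta$.

\smallskip
\emph{The lower bound.} Since $A_1$ contains the constants and separates points, there are $h_1,\dots,h_N\in A_N$, each a product of elements of $A_1$, with $h_i(x_i)=1$ and $h_i(x_j)=0$ for $j\neq i$. For $m\geq0$, the functions
\[
h_ig^\alpha\in A_{N+\ell m}\qquad(1\leq i\leq N,\ \abs{\alpha}\leq m)
\]
are linearly independent. Indeed, in a non-trivial combination $\sum c_{i\alpha}h_ig^\alpha$ choose $c_{j\beta}\neq0$ with $\abs{\beta}$ minimal. Then $c_{j\beta}$ is the coefficient of $g^\beta$ in the Taylor expansion of the combination at $x_j$. Thus, for $k\geq N$,
\[
\dim A_k\geq N\binom{m+n}{n}\quad\text{with }m=\Big\lfloor\frac{k-N}{\ell}\Big\rfloor,
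\]
which gives the first inequality of \eqref{squeeze}. It also shows that $\delta\leq p^n\vol(W)<\infty$.

\smallskip
\emph{The upper bound.} We claim that if a non-zero $f\in A_k$ vanishes to order at least $m\geq1$ at every $x_i$, then
\begin{equation}\label{order}
mN\leq\delta k\ell^{n-1}.
\end{equation}
As $U$ is irreducible, $f$ has a non-zero Taylor series at each $x_i$. After a general linear change of $g_1,\dots,g_n$, we may therefore assume that $f$ does not vanish identically on the $g_1$-axis at any $x_i$. Consider
\[
F:=(f^\ell,g_2^k,\dots,g_n^k)\in A_{k\ell}^{\oplus n}.
\]
Let us count the solutions of $F=z$ near $x_i$, in the coordinates $g$, for a general point $z\in\C^n$ close to $0$. The last $n-1$ equations have $k^{n-1}$ solutions $(g_2,\dots,g_n)$, all close to $0$. On the $g_1$-axis, $f^\ell$ has an isolated zero of order at least $\ell m$. So by Rouch\'{e}'s theorem, for each of these solutions the equation $f^\ell=z_1$ has at least $\ell m$ roots $g_1$ near $0$. These roots are simple, because the Jacobian of $F$ is a multiple of $\partial f^\ell/\partial g_1$ and does not vanish on a general fibre. Summing over disjoint neighbourhoods of the $N$ points, we find
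\[
N\cdot\ell m\cdot k^{n-1}\leq\deg F\leq\delta(k\ell)^n.
\]
This proves \eqref{order}.

By \eqref{order}, an element of $A_k$ is determined by its Taylor polynomials of degree $\lfloor\delta k\ell^{n-1}/N\rfloor$ at $x_1,\dots,x_N$. Hence
\[
\dim A_k\leq N\binom{\lfloor\delta k\ell^{n-1}/N\rfloor+n}{n}=\frac{\delta^n}{\theta^{n-1}}\cdot\frac{k^n}{n!}+O(k^{n-1}),
\]
which is the last inequality of \eqref{squeeze}.
\end{proof}

\begin{rem}
Fujita approximation comes out as a by-product. The functions $h_ig^\alpha$ are products of $N+m$ elements of $A_\ell$. So the subalgebra of $W$ generated by $W_{p\ell}$ has volume at least $\theta/p^n$, and this can be made arbitrarily close to $\delta/p^n=\vol(W)$.
\end{rem}

\section{Proof of Theorem \ref{main}}

We keep the notation of Section 3 and define functions on $U$ by
\[
u_k:=p\,\varphi_{pk}-\log\abs{t}^2,\qquad u:=p\,P_W\varphi-\log\abs{t}^2.
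\]
In terms of the norm $\norm{\sigma/t^k}:=\sup_X\abs{\sigma}e^{-pk\varphi/2}$ on $A_k$, we have
\[
u_k(x)=\frac1k\log\ \sup\big\{\abs{f(x)}^2\ \big|\ f\in A_k,\ \norm{f}\leq1\big\}.
\]
The supremum is the squared dual norm of evaluation at $x$, which is a non-zero functional since $1\in A_k$. Hence $u_k$ is continuous and psh. All norms on $A_k^*$ are equivalent, so for any basis $1,f_1,\dots,f_r$ of $A_k$,
\begin{equation}\label{growth}
u_k=\frac1k\log\big(1+\abs{f_1}^2+\dots+\abs{f_r}^2\big)+O(1)\quad\text{on }U.
\end{equation}
By Lemma \ref{chart} $(2)$, each $u_k$ is therefore an exhaustion.

Taking powers of sections shows that $\varphi_k\leq\varphi_{km}\leq\varphi$ for all $k,m\geq1$. Thus $(u_{j!})_{j\geq1}$ is non-decreasing, it lies between the continuous functions $u_1$ and $p\varphi-\log\abs{t}^2$, and $u=(\sup_ju_{j!})^*$. In particular, $u$ is a locally bounded psh exhaustion. Since $\log\abs{t}^2$ is pluriharmonic on $U$ and $X\setminus U$ is a proper algebraic subset,
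\begin{equation}\label{total}
\mass(u)=p^n\int_X\MA(P_W\varphi).
\end{equation}

\begin{prop}\label{analytic}
We have $\mass(u)=\delta$.
\end{prop}

\begin{proof}
For $F\in A_k^{\oplus n}$ put $v_F:=\frac1k\log(1+\abs{F}^2)$. Then $(dd^cv_F)^n=k^{-n}F^*\mu$, and the change of variables formula gives
\[
\mass(v_F)=\frac{\deg F}{k^n}.
\]
By \eqref{growth}, $v_F\leq u_k+C\leq u+C$ for some constant $C$. Lemma \ref{Taylor} yields $\deg F/k^n\leq\mass(u)$. Hence $\delta\leq\mass(u)$.

For the converse, fix $k$. The functions $f_1,\dots,f_r$ in \eqref{growth} embed $U$ as a closed subvariety of $\C^r$. Its closure $\overline{U}\subset\mathbb{P}^r$ meets the hyperplane at infinity $\{z_0=0\}$ in a set of dimension $n-1$. So, for general linear forms $\lambda_1,\dots,\lambda_n$ in $z_1,\dots,z_r$, the forms $z_0,\lambda_1,\dots,\lambda_n$ have no common zero on $\overline{U}$. By compactness,
\[
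\frac{\abs{z_0}^2+\abs{\lambda_1}^2+\dots+\abs{\lambda_n}^2}{\abs{z_0}^2+\abs{z_1}^2+\dots+\abs{z_r}^2}
\]
lies between two positive constants on $\overline{U}$. For $F:=(\lambda_i(f_1,\dots,f_r))_{i=1}^n\in A_k^{\oplus n}$, this means that $v_F=u_k+O(1)$. In particular $v_F$ is an exhaustion, and Lemma \ref{Taylor} gives
\[
\mass(u_k)\leq\mass(v_F)\leq\delta.
\]
Applying \eqref{lsc} to the sequence $(u_{j!})$, we obtain $\mass(u)\leq\delta$.
\end{proof}

Combining Lemma \ref{chart} $(3)$, Propositions \ref{algebraic} and \ref{analytic}, and \eqref{total}, we get
\[
p^n\vol(W)=\delta=\mass(u)=p^n\int_X\MA(P_W\varphi).
\]
This proves Theorem \ref{main}. \qed

\begin{rem}
The argument needs only that $\varphi$ is continuous and that $X\dashrightarrow\mathbb{P}W_k^*$ is birational onto its image for one value of $k$. Birationality is what allows the functions $h_i$ to separate the points of a fibre of $g$. As observed in \cite{His13}, the formula can fail without it.
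\end{rem}

\begin{thebibliography}{BEGZ10}

\bibitem[BT82]{BT82}
E.~Bedford and B.~A.~Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. \textbf{149} (1982), 1--40.

\bibitem[Ber09]{Ber09}
R.~Berman, \emph{Bergman kernels and equilibrium measures for line bundles over projective manifolds}, Amer. J. Math. \textbf{131} (2009), 1485--1524.

\bibitem[Bou02]{Bou02}
S.~Boucksom, \emph{On the volume of a line bundle}, Internat. J. Math. \textbf{13} (2002), 1043--1063.

\bibitem[BEGZ10]{BEGZ10}
S.~Boucksom, P.~Eyssidieux, V.~Guedj and A.~Zeriahi, \emph{Monge--Amp\`{e}re equations in big cohomology classes}, Acta Math. \textbf{205} (2010), 199--262.

\bibitem[CJ19]{CJ19}
C.-W.~Chang and S.-Y.~Jow, \emph{Asymptotic constructions and invariants of graded linear series}, arXiv:1903.05967.

\bibitem[Dem85]{Dem85}
J.-P.~Demailly, \emph{Mesures de Monge--Amp\`{e}re et caract\'{e}risation g\'{e}om\'{e}trique des vari\'{e}t\'{e}s alg\'{e}briques affines}, M\'{e}m. Soc. Math. France \textbf{19} (1985).

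\bibitem[DEL00]{DEL00}
J.-P.~Demailly, L.~Ein and R.~Lazarsfeld, \emph{A subadditivity property of multiplier ideals}, Michigan Math. J. \textbf{48} (2000), 137--156.

\bibitem[Fin26]{Fin26}
S.~Finski, \emph{Kodaira--Iitaka dimension and multiplicity: an analytic perspective}, arXiv:2603.22194.

\bibitem[Fuj94]{Fuj94}
T.~Fujita, \emph{Approximating Zariski decomposition of big line bundles}, Kodai Math. J. \textbf{17} (1994), 1--3.

\bibitem[HM18]{HM18}
J.~Hart and S.~Ma`u, \emph{Lelong classes of plurisubharmonic functions on an affine variety}, Dolomites Res. Notes Approx. \textbf{11} (2018), 84--102.

\bibitem[His13]{His13}
T.~Hisamoto, \emph{On the volume of graded linear series and Monge--Amp\`{e}re mass}, Math. Z. \textbf{275} (2013), 233--243; arXiv:1201.4236.

\bibitem[Jow10]{Jow10}
S.-Y.~Jow, \emph{Okounkov bodies and restricted volumes along very general curves}, Adv. Math. \textbf{223} (2010), 1356--1371.

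\bibitem[KK12]{KK12}
K.~Kaveh and A.~G.~Khovanskii, \emph{Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. (2) \textbf{176} (2012), 925--978.

\bibitem[Kli91]{Kli91}
M.~Klimek, \emph{Pluripotential theory}, Oxford University Press, 1991.

\bibitem[LM09]{LM09}
R.~Lazarsfeld and M.~Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'{E}c. Norm. Sup\'{e}r. (4) \textbf{42} (2009), 783--835.

\bibitem[Mum76]{Mum76}
D.~Mumford, \emph{Algebraic geometry I: Complex projective varieties}, Springer, 1976.

\bibitem[Nak03]{Nak03}
M.~Nakamaye, \emph{Base loci of linear series are numerically determined}, Trans. Amer. Math. Soc. \textbf{355} (2003), 551--566.

\bibitem[Sie55]{Sie55}
C.~L.~Siegel, \emph{Meromorphe Funktionen auf kompakten analytischen Mannigfaltigkeiten}, Nachr. Akad. Wiss. G\"{o}ttingen Math.-Phys. Kl. IIa (1955), 71--77.

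\bibitem[Tay83]{Tay83}
B.~A.~Taylor, \emph{An estimate for an extremal plurisubharmonic function on $\C^n$}, S\'{e}minaire d'analyse P.~Lelong--P.~Dolbeault--H.~Skoda 1981/1983, Lecture Notes in Math. \textbf{1028}, Springer, 1983, 318--328.

\end{thebibliography}

\end{document}
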